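# An elementary proof that regular maps with a prime-power number of vertices are solvable and almost always normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Tian and Li proved that the group of a regular or orientably-regular map with $p^k$ vertices is solvable, and that it has a normal Sylow $p$-subgroup apart from explicit exceptions for $p=2,3$. Their proof uses the classification of finite simple groups, the Gorenstein–Walter theorem and the Kegel–Wielandt theorem. We prove the full theorem in about two pages, for all primes and both kinds of map at once. The proof uses only Sylow's theorem and the first properties of nilpotent and solvable groups. In particular, it uses no characters.

## 1. The theorem and its history

All groups and maps are finite, and $p$ is a prime. A *$p$-map* is a map with $p^k$ vertices, where $k\ge1$. We use the standard description of the group $G$ of a map $\mathcal M$ and of a vertex stabilizer $H$.

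- **(O)** If $\mathcal M$ is orientably-regular, then $G=\operatorname{Aut}^+(\mathcal M)=\langle r,\ell\rangle$ with $\ell^2=1$, and $H=\langle r\rangle$.
- **(R)** If $\mathcal M$ is regular, then $G=\operatorname{Aut}(\mathcal M)=\langle r,t,\ell\rangle$ with $r^2=t^2=\ell^2=(t\ell)^2=1$, and $H=\langle r,t\rangle$.

In both cases the number of vertices is $|G:H|$. A $p$-map is *normal* if $G$ has a normal Sylow $p$-subgroup. We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, and $V_4$ for the Klein four-group, which is denoted $\mathbb D_4$ in [2].

**Theorem 1** (Du, Tian and Li [2, Theorem 1.4]). *Let $G$ and $H$ be as in* (O) *or* (R), *with $|G:H|$ a power of $p$. Then $G$ is solvable. Moreover, $G$ has a normal Sylow $p$-subgroup, except in the following two cases:*

- (a) *$p=2$ and $G/O_2(G)\cong \mathbb Z_m\rtimes\mathbb Z_2$ or $\mathbb Z_m\rtimes V_4$, where $m\ge3$ is odd;*
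- (b) *$p=3$ and $G/O_3(G)\cong S_4$.*

### Previous work

The proof in [2] occupies Sections 3–6 of that paper and rests on three substantial results.

- Solvability in case (O), and in case (R) with $p=2$, comes from the Kegel–Wielandt theorem on products of nilpotent groups [6, 10].
- Solvability in case (R) with $p$ odd comes from Guralnick's list of simple groups with a subgroup of prime-power index [4]. That list depends on the classification of finite simple groups.
- Normality is proved separately for $p\ge5$, $p=3$ and $p=2$. For odd $p$, case (R) uses the Gorenstein–Walter classification of groups with dihedral Sylow 2-subgroups [3].

Li and Tian [7] later studied the analogous questions for a set of primes, using the Feit–Thompson and Gorenstein–Walter theorems. I know of no published proof of the whole of Theorem 1 other than that of [2].

The solvability assertion alone also follows from older work on factorized groups. Huppert and Itô [5, Satz 4] proved that the product of a nilpotent group and a group with a cyclic subgroup of index 2 is solvable; see Scott [9] for this statement and related ones. Solvability can also be deduced from Burnside's character-theoretic theorem on conjugacy classes of prime-power size, as noted at the end of Section 3.

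### What is new

The contribution is the proof, which uses none of the results just mentioned.

1. Solvability is proved directly, with no appeal to a solvability or nonsimplicity criterion (Section 3). I am not aware of an earlier character-free proof.
2. Normality and both exceptional cases come from one dichotomy: either the Fitting subgroup of $G/O_p(G)$ consists of rotations about a vertex, or it contains a reflection (Section 4). This replaces the Gorenstein–Walter theorem and the prime-by-prime analysis.

Section 5 is not needed for Theorem 1. It shows that the same argument identifies the exceptional quotient maps.

Several ingredients adapt classical ideas. In Section 3, the parity argument of Step 1 is the one behind Thompson's transfer lemma. Step 2 follows the usual treatment of groups of order $p^aq$, and Step 3 is Wielandt's device of factorizing a normalizer. Step 5 adapts an argument from Matsuyama's proof of the $2^ap^b$ theorem [8]; compare Alperin and Lyons [1]. The use of the Fitting subgroup modulo $O_p(G)$ comes from [2], and Case 1 of Section 4 is essentially the argument given there for $p=2$.

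## 2. Conventions

We write $a^g=g^{-1}ag$. A *dihedral group* is a group $C\rtimes\langle t\rangle$, where the *rotation subgroup* $C$ is cyclic and the involution $t$ inverts $C$. Orders 2 and 4 are allowed. Every subgroup of $C$ is normal, and every element outside $C$ is an involution inverting $C$. Subgroups and quotients of cyclic or dihedral groups are again cyclic or dihedral.

We use Sylow's theorem and three facts about nilpotent groups: they are direct products of their Sylow subgroups, nontrivial ones have nontrivial centre, and their proper subgroups are properly contained in their normalizers.

The *Fitting subgroup* $F(M)$ is the largest nilpotent normal subgroup of $M$. We need its standard property:

$$\text{if } M \text{ is solvable, then } C_M(F(M))\le F(M). \tag{F}$$

For completeness, put $K=C_M(F(M))$ and $Z=K\cap F(M)$. If $K\ne Z$, take a minimal normal subgroup $N/Z$ of $M/Z$ inside $K/Z$. Then $N/Z$ is abelian and $Z$ is central in $N$. So $N$ is nilpotent, and $N\le K\cap F(M)=Z$, a contradiction.

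## 3. Solvability

**Proposition 2.** *A group $G$ with a cyclic or dihedral subgroup $H$ of $p$-power index is solvable.*

*Proof.* Let $G$ be a counterexample of least order. If $N\trianglelefteq G$, then $H\cap N$ and $HN/N$ have $p$-power index in $N$ and $G/N$ respectively. Hence $G$ is nonabelian simple. In particular, the conjugates of any nontrivial subgroup generate $G$.

Replacing $H$ by a subgroup of $p$-power index, we may assume that $p\nmid|H|$. Let $P$ be a Sylow $p$-subgroup of $G$. Then $G=HP$ and $H\cap P=1$. Neither $H$ nor $P$ is trivial, since $G$ is not solvable. Let $C=H$ if $H$ is cyclic, and otherwise let $C$ be the rotation subgroup of $H$.

Fix $1\ne x\in Z(P)$, and let $X$ be its conjugacy class in $G$. Let $\mathcal Y$ be the set of subgroups of $G$ of prime order different from $p$.

**Step 1.** *Each $Y\in\mathcal Y$ has a conjugate in $C$, and $P$ is transitive on the conjugates of $Y$. Consequently $G$ is transitive, by simultaneous conjugation, on the pairs $(a,Y')$ with $a\in X$ and $Y'$ conjugate to $Y$.*

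By Sylow's theorem $Y$ has a conjugate in $H$. This conjugate lies in $C$ unless $|Y|=|H:C|=2$. In that case $p$ is odd, so $|G:C|=2|P|$ is twice an odd number. Since $G$ has no subgroup of index 2, the involution in $Y$ acts as an even permutation on the cosets of $C$. It therefore fixes a coset, and again $Y$ has a conjugate in $C$.

We may now assume $Y\le C$. Then $H$ normalizes $Y$, so $G=HP$ shows that $P$ is transitive on the conjugates of $Y$. The last assertion follows because $P$ centralizes $x$.

**Step 2.** *Some proper subgroup of $G$ contains both an element of $X$ and a member of $\mathcal Y$.*

Suppose not. If $D\neq1$ is a $p$-subgroup, say $D\le P^g$, then $N_G(D)$ is a proper subgroup containing $x^g$. So $N_G(D)$ is a $p$-group. In particular $N_G(P)=P$, and $G$ has $|H|$ Sylow $p$-subgroups.

Choose two distinct ones, $S$ and $T$, with $D=S\cap T$ as large as possible. If $D\ne1$, then $N_G(D)$ lies in a Sylow $p$-subgroup $R$. Now $R\cap S\ge N_S(D)>D$ forces $R=S$, and likewise $R=T$, which is absurd.

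So distinct Sylow $p$-subgroups meet trivially, and $G$ has
$$|H|(|P|-1)=|G|-|H|$$
nonidentity $p$-elements. None lies in $H$, so they are exactly the elements outside $H$. Thus $H\trianglelefteq G$, a contradiction.

By Steps 1 and 2, we can fix $Y\in\mathcal Y$ with $Y\le C$ such that $L=\langle x,Y\rangle$ is proper. Put $M=N_G(L)$. Since $G$ is simple, $M$ is proper too.

**Step 3.** *$M$ is solvable, and $M\cap P$ is a Sylow $p$-subgroup of $M$.*

Let $hu\in M$, with $h\in H$ and $u\in P$. The group $L^h=L^{u^{-1}}$ contains both $Y^h=Y$ and $x^{u^{-1}}=x$, so it equals $L$. Hence $h,u\in M$, and
$$M=(M\cap H)(M\cap P).$$
Thus $M\cap P$ is a Sylow $p$-subgroup of $M$, and $M\cap H$ has $p$-power index in $M$. By the minimality of $G$, the group $M$ is solvable.

**Step 4.** *$F(M)$ is a $p$-group containing $x$.*

Suppose $F(M)$ is not a $p$-group. Then its centre contains a nontrivial elementary abelian $q$-subgroup $A\trianglelefteq M$, for some prime $q\ne p$. Take $1\ne v\in A$ and write $x^v=xy$, so that $y=(v^{-1})^xv\in A$.

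If $y=1$, then $x$ centralizes $\langle v\rangle\in\mathcal Y$. By Step 1 it centralizes every conjugate of $\langle v\rangle$. Then $x\in Z(G)$, which is impossible.

So $\langle y\rangle\in\mathcal Y$. As $v$ commutes with $y$, we have $xy^i=x^{v^i}$ for all $i$, and so $x\langle y\rangle\subseteq X$. By Step 1, $aY'\subseteq X$ for every $a\in X$ and every conjugate $Y'$ of $\langle y\rangle$. These conjugates generate $G$, so $XG\subseteq X$. This is impossible because $1\notin X$.

Thus $F(M)$ is a normal $p$-subgroup of $M$, and it lies in the Sylow subgroup $M\cap P$. Hence $x$ centralizes $F(M)$, and $x\in F(M)$ by (F).

**Step 5.** *The contradiction.*

Write $\langle a^Y\rangle$ for the group generated by the $Y$-conjugates of $a$. Since $Y\le M$, Step 4 shows that $\langle x^Y\rangle$ is a $p$-group. By Step 1, $\langle a^Y\rangle$ is a $p$-group for every $a\in X$.

Choose $W$ maximal among the $p$-subgroups that are normalized by $Y$ and generated by elements of $X$. Then $W\ne1$. Let $S$ be a Sylow $p$-subgroup containing $W$, and put $U=N_S(W)$.

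If $a\in X\cap U$, then both $a$ and $Y$ normalize $W$. So $W\langle a^Y\rangle$ is a $p$-group, normalized by $Y$ and generated by elements of $X$. Maximality gives $a\in W$. Therefore $W=\langle X\cap U\rangle$. It follows that $N_S(U)\le N_S(W)=U$, and so $U=S$.

Thus $N_G(W)$ contains both $S$ and $Y$. Since $S$ is conjugate to $P$, it is transitive on the conjugates of $Y$. So $N_G(W)$ contains all these conjugates, and $W\trianglelefteq G$. This contradicts the simplicity of $G$. ∎

*Remark.* A reader willing to quote character theory can stop after Step 1. That step gives a subgroup of $C$ whose order is the least prime dividing $|H|$. This subgroup is central in $H$, so its generators have conjugacy classes of $p$-power size in $G$. Burnside proved that no nonidentity class of a nonabelian simple group has prime-power size. Steps 2–5 make that theorem unnecessary.

## 4. Proof of Theorem 1

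Since $H$ is cyclic or dihedral, $G$ is solvable by Proposition 2.

Suppose that $G$ has no normal Sylow $p$-subgroup. We allow the generators in (O) and (R) to be trivial or to coincide, so that the hypotheses pass to quotients. Replacing $G$ by $G/O_p(G)$, we may assume that
$$O_p(G)=1\qquad\text{and}\qquad p\text{ divides }|G|.$$

In case (O), put $C=\langle r\rangle$ and $E=\langle\ell\rangle$. In case (R), put $C=\langle rt\rangle$ and $E=\langle t,\ell\rangle$. In both cases $G=\langle C,E\rangle$, and $E$ is isomorphic to a subgroup of $V_4$.

The order of $F=F(G)$ is prime to $p$. The index $|FH:H|=|F:F\cap H|$ divides both $|G:H|$ and $|F|$, so $F\le H$.

**Case 1: $F\le C$.** The cyclic group $C$ centralizes $F$, so $C=F$ by (F). Hence $C\trianglelefteq G$ and $G=CE$. Since $p$ divides $|G|$ but not $|C|$, we have $p=2$ and $E\ne1$, and $m=|C|$ is odd. Also $m\neq1$, by (F). Thus $G=C\rtimes E$ is as in (a).

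**Case 2: $F\not\le C$.** Then we are in case (R), and $F$ contains an involution $s$ inverting $C$. In particular, $p$ is odd.

Let $c\in C$ have odd order. Then $c^2=s^{-1}s^c$ lies in the nilpotent group $F$, and so commutes with the involution $s$. But $s$ also inverts $c^2$, so $c=1$. Hence $H$ is a 2-group, and $F$ is a dihedral 2-group.

By (F), an element of order $p$ acts nontrivially on $F$, so $\operatorname{Aut}(F)$ is not a 2-group. A group of order 2 has no nontrivial automorphism, and a dihedral group of order $2^{n+1}\ge8$ has exactly $2^n\cdot2^{n-1}$ automorphisms. Therefore $F\cong V_4$.

Now (F) embeds $G/F$ in $\operatorname{Aut}(V_4)\cong S_3$, so $p=3$. Since $G/F$ is generated by involutions and has order divisible by 3, it is all of $S_3$. A Sylow 3-subgroup $P$ then satisfies $FP\trianglelefteq G$ and $N_F(P)=C_F(P)=1$. The Frattini argument gives
$$G=F\rtimes N_G(P)\cong V_4\rtimes\operatorname{Aut}(V_4)\cong S_4,$$
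which is (b). ∎

## 5. The exceptional quotient maps

Return to the original group $G$, and let bars denote images in $G/O_p(G)$. The images of the generators define the quotient map $\overline{\mathcal M}$; we use the names of [2] for the maps that occur. In case (R), the subgroup $G^+=\langle rt,t\ell\rangle$ has index at most 2. The map $\mathcal M$ is orientable exactly when this index is 2, and then $G^+=\operatorname{Aut}^+(\mathcal M)$.

**Corollary 3.** *Let $\mathcal M$ be a nonnormal $p$-map.*

1. *In case* (O), *$p=2$ and $\overline{\mathcal M}$ is a dipole map $\mathcal D(m,e)$. That is, $\bar G=\langle\bar r\rangle\rtimes\langle\bar\ell\rangle$ with $|\bar r|=m$ and $\bar r^{\bar\ell}=\bar r^{\,e}$. Here $m\ge3$ is odd, $e^2\equiv1$ and $e\not\equiv1\pmod m$.*

2. *In case* (R) *with $p=2$, the order $m$ of $\bar r\bar t$ is odd and at least 3, and one of the following holds:*
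   - *$\bar\ell=1$, and $\overline{\mathcal M}$ is the semistar $DM(m)$ in the disc;*
   - *$\bar\ell=\bar t$, and $\overline{\mathcal M}$ is the semistar $EM(m)$ in the sphere;*
   - *$\langle\bar t,\bar\ell\rangle\cong V_4$, and $\overline{\mathcal M}$ is a dipole map as in part 1.*

   *In the last two cases $\mathcal M$ is orientable. If $\mathcal M$ is orientable, then $G^+$ has a normal Sylow 2-subgroup exactly when $\bar\ell=\bar t$.*

3. *In case* (R) *with $p=3$, the map $\mathcal M$ is nonorientable. Up to isomorphism,*
$$(\bar r,\bar t,\bar\ell)=\big((13),\,(12)(34),\,(12)\big),$$
*so $\overline{\mathcal M}$ is the doubled triangle $\mathcal C(3,2)$ in the projective plane.*

*Proof.* Parts 1 and 2 fall under Case 1 of Section 4. There $\bar G=\bar C\rtimes\bar E$, and $\bar E$ acts faithfully on $\bar C$ by (F). This gives part 1.

In part 2, $\bar t$ inverts $\bar C$, so $\bar t\ne1$ and the three possibilities for $\bar\ell$ are exhaustive. The first two define the semistar maps. The image of $G^+$ is $\bar C\rtimes\langle\bar t\bar\ell\rangle$, which identifies the third as a dipole map. This image is proper in $\bar G$ when $\bar\ell\ne1$, so $\mathcal M$ is then orientable. The kernel of $G^+\to\bar G$ is a 2-group, so $G^+$ has a normal Sylow 2-subgroup exactly when its image does. By faithfulness, this happens exactly when $\bar t\bar\ell=1$.

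Part 3 falls under Case 2, so $\bar H$ is a Sylow 2-subgroup of $S_4$. Thus $\bar r\bar t$ is a 4-cycle, one of $\bar r,\bar t$ is a transposition, and the other is a double transposition. The group $\bar H$ contains the centralizer of each of its transpositions, whereas $\bar\ell\notin\bar H$ centralizes $\bar t$. So we may take $\bar r=(13)$ and $\bar t=(12)(34)$. Then $\bar\ell$ is $(12)$ or $(34)$. Conjugation by $(13)(24)$ swaps these choices and fixes $\bar r$ and $\bar t$.

Finally, $G^+$ has index at most 2, so it contains $O_3(G)$ and its image contains $A_4$. The image also contains the 4-cycle $\bar r\bar t$. Hence $G^+=G$, and $\mathcal M$ is nonorientable. ∎

This recovers [2, Theorem 1.5], provided one takes $G=\operatorname{Aut}^+(\mathcal M)$ whenever $\mathcal M$ is nonnormal as an orientably-regular map. The proviso is needed because $\bar\ell=1$ does not by itself imply nonorientability. For example, the full group of the cube is $\mathbb Z_2^3\rtimes S_3$, and $\ell$ is a coordinate reflection, which lies in $O_2(G)$.
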